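\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ng}{N^{\rm grav}}
\newcommand{\Nb}{N^{\rm BTZ}}
\newcommand{\Se}{S_{\rm ext}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\begin{document}
\title{Counting the Microstates of the BTZ Black Hole\\
up to a Bounded Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large central charge $c$ we prove that there is a
modular invariant Virasoro spectrum, with discrete levels, positive integer
multiplicities and only the vacuum primary below the black hole threshold,
that reproduces the gravitational count of Ba\~nados-Teitelboim-Zanelli (BTZ)
microstates almost exactly. At every spin $J$ and energy $E$, the number of
primaries below $E$ differs from the positive part of the Maloney-Witten-Keller
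count by at most $\frac12+C\sqrt{E^2-J^2}/c$. For a black hole of fixed size in
anti-de Sitter units this is a bounded number of states out of about
$e^{A/4G}$. Neither term in the bound can be removed. We also obtain spectra
with a primary gap of $\frac{401}{400}\frac{c}{12}-O(1)$ whose entropy takes
the Bekenstein-Hawking value at every macroscopic distance above the gap.
The local level statistics can be prescribed, at the price of a polylogarithmic
error in the count. All statements concern the torus partition function.
\end{abstract}
\maketitle

\section{Introduction}

To explain the Bekenstein-Hawking entropy \cite{bh} one has to exhibit a set
of quantum states and count them. The BTZ black hole \cite{btz} is the simplest
case in which to try. Gravity in three-dimensional anti-de Sitter (AdS) space
has two Virasoro symmetries with $c=3l/2G$ \cite{br86}, and Strominger
\cite{str97} observed that Cardy's formula \cite{cardy} then returns the area
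law. Lee \cite{lee} obtained these algebras from the boundary action of
Chern-Simons gravity, and found $S=2\pi r_+/4G$ by treating a massive black
hole as an excitation of the massless one. The last step of these derivations
rests on two assumptions. A unitary, modular invariant spectrum of the required
kind has to exist, and the conformal weights have to be much larger than $c$.

The second assumption has since been weakened. If the light spectrum is sparse,
the leading entropy is universal for dimensions above $c/6$ \cite{hks}, and
there is a corresponding result for the free energy with rotation \cite{dpq}.
Rigorous estimates are also known for finite energy windows \cite{mz} and for
large spin \cite{pqv}.

The first assumption has been harder to remove for pure gravity. The sum over
geometries of Maloney, Witten and Keller (MWK) \cite{mw,km} is modular
invariant. Its spectrum, however, is continuous, and it is negative at the
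scalar threshold and near extremality at odd spin \cite{bosw}. The repairs in
refs.~\cite{bcm,mt,dup} leave a continuum. Keller and Maloney \cite{km}
suggested that subleading corrections could make the spectrum discrete, and
Chang, Liu and Ma \cite{clm} recently proved that they can. Their spectra have
a primary gap $\frac{c-1}{12}+\delta$ with $\delta$ fixed, or
$(1+\kappa)\frac{c-1}{12}$ with $\kappa$ sufficiently small. In the first
family the density of states, summed over spins and smoothed over a fixed
energy width, agrees with the BTZ saddle to all orders in $1/c$. In the
realization of the second family that they analyze, it exceeds the BTZ value
exponentially on an interval of width proportional to $c$ above the gap.
Hellerman and Xu \cite{hx} obtained discrete spectra for every $c>1$ from
Schauder's fixed point theorem. They add primaries below the twist threshold
and a large positive background density, so their spectra are not those of
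pure gravity.

Here we ask how accurately an integer spectrum can reproduce the gravitational
count, with no smoothing and no sum over spins. We use the fixed point strategy
of ref.~\cite{hx}: round a trial spectrum, restore modular invariance by a
Poincar\'e series, and require the result to reproduce the trial spectrum.
To open a gap we also use moment matching, an idea taken from
ref.~\cite{clm}. The new ingredient is an estimate that allows the signed MWK
spectrum itself to be rounded, with nothing added to it. The modular response
to the whole rounding error, negative regions included, turns out to be of
order $1/c$.

To state the results, let $E=h+\bar h-\frac{c-1}{12}$ and $J=h-\bar h$. We call
a spectrum \emph{pure} if it has one vacuum, its other primaries have integer
spin, positive integer multiplicity and $E\ge|J|$, and its torus partition
function converges and is modular invariant. Let $N_J(E)$ be the number of
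nonvacuum primaries of spin $J$ and energy at most $E$. Let $\Ng_J(E)$ be the
same quantity computed from the MWK sum, and write $[z]_+=\max(z,0)$. The
following statements hold for every sufficiently large real $c$.

(A) \emph{There is a pure spectrum such that, for all $J$ and all $E\ge|J|$,}
\begin{equation}
\Bigl|N_J(E)-[\Ng_J(E)]_+\Bigr|\le\frac12+C\,\frac{\sqrt{E^2-J^2}}{c},
\label{main}
\end{equation}
\emph{where $C$ is an absolute constant.}

(B) \emph{The $\frac12$ cannot be replaced by a smaller constant, and there is
an absolute constant $C_0>0$ such that no pure spectrum satisfies
Eq.~(\ref{main}) with $C=C_0$.}

(C) \emph{For every $B\in\mathbb Z+\frac12$ with $0<B\le(c-1)/4800$ there is a
pure spectrum that has no nonvacuum primary with $E\le B$ and has the following
property. For each $\delta>0$ and all $E\ge\max((1+\delta)B,|J|+1)$, $N_J(E)$
equals the count of the BTZ saddle up to a relative error
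$O(e^{-\delta'\sqrt{cB}})$. Here $\delta'>0$ and the implied constant depend
only on $\delta$.}

Statement (A) improves the relative accuracy from all orders in $1/c$ to order
$e^{-S}$, up to a power of $S$, and it does so at each spin separately.
Statement (C) gives an explicit gap and shows that a gap does not force the
excess found in ref.~\cite{clm}.

\section{BTZ Black Hole}

We use the variables
\begin{equation}
\xi=\frac{c-1}{24},\qquad t=h-\xi=\frac{E+J}2,\qquad
\bar t=\bar h-\xi=\frac{E-J}2,\qquad p=\sqrt{E^2-J^2},
\end{equation}
and define the renormalized Newton constant by $c-1=3l/2G$. A black hole with
horizon radii $r_\pm$ has $\{t,\bar t\}=\{\xi(r_+\pm r_-)^2/l^2\}$. At leading
order these are the eigenvalues $n_{L,R}$ of ref.~\cite{lee}. The
Bekenstein-Hawking entropy is
\begin{equation}
S=S(J,E)=4\pi\sqrt\xi\,\bigl(\sqrt t+\sqrt{\bar t}\,\bigr)=\frac{2\pi r_+}{4G},
\end{equation}
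and its extremal value is $\Se=4\pi\sqrt{\xi|J|}$. At fixed $J$,
\begin{equation}
S^2=16\pi^2\xi(E+p),\qquad dE\le\frac{S\,dS}{16\pi^2\xi}.\label{Sfacts}
\end{equation}

Throughout, $\xi$ is large and $C$ denotes constants independent of $\xi,J,E$.
The symbol $\Pi$ denotes a factor $C(1+S)^C$. Both may change from line to
line. By Eq.~(\ref{Sfacts}), $p\le E\le\Pi$ always, and $\xi\le\Pi$ whenever
$E\ge\frac12$. Since $S^2\le C\xi E$ and $\int_{|J|}^EE\,dE/p=p$, we also have
\begin{equation}
\int_{|J|}^E S^2e^{\theta S}\,\frac{dE}{p}\le CS^2e^{\theta S}
\qquad(\theta\ge0).\label{integ}
\end{equation}

Let $\tau=x+iy$, $q=e^{2\pi i\tau}$ and
$e_{J,E}=\sqrt y\,e^{2\pi iJx-2\pi Ey}$. The partition function $Z$ is modular
invariant exactly when
\begin{equation}
Z_p=\sqrt y\,|\eta|^2Z=Z_{\rm vac}+\sum_J\int e_{J,E}\,dN_J(E),\qquad
Z_{\rm vac}=\sqrt y\,|q|^{-2\xi}|1-q|^2,\label{Zp}
\end{equation}
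is modular invariant. Counting functions are taken to vanish for $E<|J|$.

The BTZ saddle, including its boundary gravitons, gives the primary density
\begin{equation}
\rho_J(E)=\frac2p\,\Phi(t)\Phi(\bar t),\qquad
\Phi(t)=\cosh4\pi\sqrt{\xi t}-\cosh4\pi\sqrt{(\xi-1)t},
\end{equation}
and the count $\Nb_J(E)=\int_{|J|}^E\rho_J$. With $A=4\pi\sqrt{\xi t}$,
\begin{equation}
\Phi(t)=\sum_{n\ge1}\frac{A^{2n}}{(2n)!}\Bigl[1-(1-1/\xi)^n\Bigr],
\label{series}
\end{equation}
and the bracket lies between $1/\xi$ and $\min(1,n/\xi)$. Hence
$\Phi(t)/\sqrt t$ is increasing, and so is $\rho_J$, because
$p=2\sqrt{t\bar t}$. It also follows that
\begin{equation}
\Phi(t)\ge\frac{\cosh A-1}{\xi}\ge\frac{e^A\min(A^2,1)}{C\xi}.\label{Philow}
\end{equation}
Consequently
\begin{equation}
\rho_J\ge e^S/\Pi\quad(E\ge|J|+\tfrac12),\qquad
\Nb_J\ge e^S/\Pi\quad(E\ge|J|+1).\label{rholow}
\end{equation}
The second bound follows by integrating the first over $[E-\xi^{-1/2},E]$.

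\section{Sum over Geometries}

Write $\cP[f]=\sum_\gamma f(\gamma\tau)$, with $\gamma$ running over
$\Gamma_\infty\backslash PSL(2,\mathbb Z)$. The sum converges absolutely if
$f=O(y^{3/2})$ as $y\to0$. Its spectrum is governed by the kernel
\begin{equation}
K(J,E;J',E')=\sum_{s\ge1}\frac{{\rm Kl}(J,J';s)}{s}
\left[\cos\frac{4\pi\sqrt{tt'}}{s}\,\cos\frac{4\pi\sqrt{\bar t\bar t'}}{s}-1\right],
\label{K}
\end{equation}
where ${\rm Kl}(J,J';s)=\sum_{ad\equiv1\,({\rm mod}\,s)}e^{2\pi i(Jd+J'a)/s}$
is the Kloosterman sum. It is real, and the trivial bound
$|{\rm Kl}|\le s$ will suffice. The kernel is known \cite{km,bcm,hx}, but we
derive the precise form that we need.

Let $D_{J'}(E')$ be bounded and measurable, and let it vanish outside a bounded
set of $(J',E')$. Define
\begin{equation}
f_D=2\pi y\sum_{J'}\int D_{J'}\,e_{J',E'}\,dE',\qquad
(\cR D)_J(E)=-\sum_{J'}\int D_{J'}\,\partial_{E'}K\,dE'.\label{fD}
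\end{equation}
If $D$ has bounded variation, these equal $\sum\int e_{J',E'}\,dD_{J'}$ and
$\sum\int K\,dD_{J'}$. We claim that
\begin{equation}
\cP[f_D]=f_D+\sum_J\int_{|J|}^\infty\frac{2\,dE}{p}\,(\cR D)_J(E)\,e_{J,E}.
\label{poinc}
\end{equation}
For $\gamma$ with lower row $(s,d)$, $s\ge1$, we have
$\gamma\tau=a/s-1/(s^2w)$ with $w=\tau+d/s$. For real $z$,
\[
(-iw)^{-1/2}e^{-2\pi iz/w}=\int_0^\infty\sqrt{2/t}\,
\cos(4\pi\sqrt{zt})\,e^{2\pi itw}\,dt .
\]
This Gaussian integral and its complex conjugate give
\[
e_{J',E'}(\gamma\tau)=\frac{\sqrt y}{s}\,e^{2\pi iJ'a/s}
\int_{\mathbb R}dJ\,e^{2\pi iJ(x+d/s)}\int_{|J|}^\infty\frac{2\,dE}p\,
e^{-2\pi yE}\cos\frac{4\pi\sqrt{tt'}}s\cos\frac{4\pi\sqrt{\bar t\bar t'}}s .
\]
Apply $-\int dE'\,D_{J'}\partial_{E'}$ to both sides. The product of cosines
becomes $O(s^{-2}Ee^{C\sqrt E})$, with constants depending on $D$. The $E$
integral is then continuous in the real variable $J$, also at $J=0$, and decays
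exponentially. The left side becomes $O(|w|^{-3})$. Poisson summation over
$d\to d+s\mathbb Z$ therefore applies and restricts $J$ to the integers. The
sum over $d$ modulo $s$ produces the Kloosterman sum, and the sum over $s$
converges absolutely. This proves Eq.~(\ref{poinc}).

For $E\ge|J|$, $E'>|J'|$ and $m\ge1$ the kernel obeys
\begin{equation}
|K|\le CEE',\qquad
|\partial_{E'}^mK|\le\frac{2\,m!}{(2m)!}\Bigl(\frac{S^2}{2\xi}\Bigr)^m,\qquad
|\partial_{E'}^2K|\le\frac{16\pi^2E}{E'-|J'|},\label{Kb}
\end{equation}
where $S=S(J,E)$. In particular $|\partial_{E'}K|\le16\pi^2E$. To check these
bounds, put $\lambda=4\pi\sqrt t/s$ and $\bar\lambda=4\pi\sqrt{\bar t}/s$.
The first follows from $1-\cos\alpha\cos\beta\le(\alpha^2+\beta^2)/2$.
For the second, the $n$th derivative of $\cos\sqrt z$ is $(-1)^nn!/(2n)!$ times
the average of $\cos(\sigma\sqrt z)$ over $0\le\sigma\le1$ with weight
$(1-\sigma^2)^{n-1}$. By the Leibniz rule the $m$th derivative of the bracket
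in Eq.~(\ref{K}) is thus at most $2^{-m}(\lambda+\bar\lambda)^{2m}m!/(2m)!$,
and $\lambda+\bar\lambda=S/(s\sqrt\xi)$. For the third, the first two
$t'$ derivatives of $\cos(\lambda\sqrt{t'})$ are bounded by
$\lambda/(2\sqrt{t'})$ and $\lambda^2/(2t')$. The second derivative of the
bracket is then at most $\frac38(\lambda^2+\bar\lambda^2)/(E'-|J'|)$, and
$\lambda^2+\bar\lambda^2=16\pi^2E/s^2$.

The sum over geometries is $\cP[Z_{\rm vac}]$, which diverges and has to be
renormalized. The result has the form
$Z_{\rm grav}=Z_{\rm vac}+\sum_J\int e_{J,E}\,d\Ng_J$, with
\begin{align}
\Ng_J(E)&=-\nu\,\delta_{J,0}+\int_{|J|}^E\frac{2\,dE}p\,(V_J+v_J),
\qquad|v_J(E)|\le CE,\label{Ngrav}\\
V_J(E)&=K(J,E;0,-2\xi)+K(J,E;0,2-2\xi)-\sum_\pm K(J,E;\pm1,1-2\xi).\nonumber
\end{align}
Only the $c$-independent quantities $\nu$ and $v_J$ depend on the scheme. Our
results hold in each of the following two schemes.

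In the subtraction scheme we add
$-2e_{0,0}+\int_1^2(e_{1,E'}+e_{-1,E'})\,dE'$ to the seed $Z_{\rm vac}$. The
seed then has zero total weight at each spin, so it is of the form $f_D$.
Equations (\ref{poinc}) and (\ref{Kb}) give Eq.~(\ref{Ngrav}) with $\nu=2$.

The MWK scheme continues analytically in the power of $y$. We quote the result
\cite{mw,km} (see also refs.~\cite{bcm,clm}). It is modular invariant and has
an absolutely convergent expansion of the above form, with $\nu=6$, $v_0=0$,
and $v_J$ for $J\ne0$ a constant given by Kloosterman zeta functions.
The bound on $v_J$ can be seen as follows. The difference of the two schemes is
a $c$-independent modular function containing only energies $E\ge0$. It is
$O(\sqrt y)$ on the fundamental domain, and hence $O(y^{-1/2})$ for all
$y\le1$. Its $J$th Fourier coefficient at $y=1/|J|$ gives
\[
\int_{|J|}^\infty\frac{dE}{p}\,\bigl(v_J^{\rm MWK}-v_J^{\rm sub}(E)\bigr)
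e^{-2\pi E/|J|}=O(|J|).
\]
Rescaling $E$ by $|J|$ yields $|v_J^{\rm MWK}|\le C|J|\le CE$.

The $s=1$ term of $V_J$ is $\Phi(t)\Phi(\bar t)$, the BTZ saddle. The $s=2$
term is $(-1)^J(W-2)$, where
\begin{equation}
W=\tfrac12\Psi(t)\Psi(\bar t),\qquad
\Psi(t)=\cosh2\pi\sqrt{\xi t}+\cosh2\pi\sqrt{(\xi-1)t},
\end{equation}
so that $\frac18e^{S/2}\le W\le2e^{S/2}$. Each bracket occurring in $V_J$ lies
between $0$ and $\cosh(S/s)-1\le(S/s)^2e^{S/s}$. Therefore
\begin{equation}
\text{the terms of $V_J$ with $s\ge s_0$ add up to }O(S^2e^{S/s_0}).
\label{tails}
\end{equation}

\section{Quantization of the Spectrum}

We shall place the $n$th level of spin $J$ where a continuous counting function
reaches a prescribed value $z_{J,n}$. Fix sequences
$0<z_{J,1}<z_{J,2}<\cdots$, and for real $z$ set
\[
n_J(z)=\#\{n:z_{J,n}\le z\},\qquad\omega_J(z)=n_J(z)-z,\qquad
\Omega_J(z)=\int_0^z\omega_J .
\]
We require that, for some fixed $L$,
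\begin{equation}
|\omega_J(z)|+|\Omega_J(z)|\le L\log^2(2+z)\qquad(z\ge0).\label{pattern}
\end{equation}
Constants may depend on $L$. For statements (A) and (C) it is enough to take
$z_{J,n}=n-\frac12$, for which $|\omega_J|\le\frac12$ on $z\ge0$.

The continuous counting function will be $M_J=\Ng_J+u_J$, where $u$ is still to
be determined. We let $u$ range over the set $\cU$ of families of locally
absolutely continuous functions with
\begin{equation}
u_J(|J|)=0,\qquad|u_J'(E)|\le e^{S/3}E/p\quad\text{almost everywhere}.\label{U}
\end{equation}
Equations (\ref{integ}), (\ref{Ngrav}) and (\ref{tails}) give
\begin{equation}
|M_J'-\rho_J|\le\frac{CS^2e^{S/2}}p,\qquad|M_J-\Nb_J|\le\Pi e^{S/2},\qquad
\int_{E'\le E}|dM_J|\le\Pi e^S.\label{Mb}
\end{equation}
The rounded count and the rounding error are
\begin{equation}
N_J=n_J(M_J),\qquad D_J=N_J-M_J=\omega_J(M_J).\label{round}
\end{equation}
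Where $M_J$ is negative, $N_J=0$ and $D_J=|M_J|$.

We now establish three properties, uniformly in $u\in\cU$ and $J$. They involve
a point $E_J^*\in(|J|,|J|+\frac12)$ and a smooth increasing function $b_J$,
both independent of $u$.

(i) \emph{There is an energy up to which $M_J\le0$, and beyond which $M_J$ is
strictly increasing.}

(ii) \emph{The error near the edge obeys}
$\int_{|J|}^{E_J^*}|D_J|\,dE\le C\xi^{-1}e^{-\Se/10}$.

(iii) \emph{For $E\ge E_J^*$,}
\begin{equation}
M_J\ge0,\qquad b_J\ge\frac{\xi e^{S/2}}{\Pi},\qquad
\Bigl|\frac{M_J'}{b_J}-1\Bigr|\le\Pi e^{-S/6},\qquad
\frac1{E-|J|}\le C\xi e^{S/3}.\label{bulk}
\end{equation}

Consider first $J\ne0$. The estimates are symmetric in $t$ and $\bar t$, so we
take $J>0$. Then $S\ge\Se\ge4\pi\sqrt\xi$ is large, and Eq.~(\ref{tails}) with
$s_0=3$ gives
\begin{equation}
\frac p2\,M_J'=\Phi(t)\Phi(\bar t)+(-1)^JW\,(1+o(1)).\label{two}
\end{equation}
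Here and below $o(1)$ refers to $\xi\to\infty$ and is uniform. Choose
$b_J=\rho_J$, and let $E_J^*$ be the point where $\bar t=e^{-\Se/3}$. Beyond
this point Eq.~(\ref{Philow}) gives $\Phi(t)\Phi(\bar t)\ge e^{2S/3}/\Pi$.
This proves the last three bounds in Eq.~(\ref{bulk}), and it shows that
$M_J'>0$ there.

For $\bar t\le e^{-\Se/3}$, Eq.~(\ref{series}) gives
$\Phi(\bar t)=8\pi^2\bar t\,(1+o(1))$. The factors $t$, $\Phi(t)$ and $W$ equal
their extremal values up to $1+o(1)$. For $\Phi(t)$ this uses
$\Phi'/\Phi\le\Pi$, which follows from Eqs.~(\ref{series}) and (\ref{Philow}).
Put $\alpha=8\pi^2\Phi(J)\ge e^{\Se}/\Pi$ and $W_0=W|_{\bar t=0}$. With a
factor $1+o(1)$ understood in each term,
\begin{equation}
M_J'=\frac{\alpha\bar t+(-1)^JW_0}{\sqrt{J\bar t}},\qquad
M_J=4\sqrt{\frac{\bar t}J}\,\Bigl[\frac{\alpha\bar t}3+(-1)^JW_0\Bigr].
\label{edge}
\end{equation}
For even $J$, $M_J$ increases from zero. For odd $J$, note that
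$W_0/\alpha\le\Pi e^{-\Se/2}$ is far smaller than $e^{-\Se/3}$. The function
$M_J$ is nonpositive up to $\bar t=2W_0/\alpha$, increases from there on, and
is positive beyond $4W_0/\alpha$. This proves (i) and the first bound in (iii).

Where $M_J<0$ we have $|D_J|\le\Pi e^{\Se/4}$, and this happens on an interval
of length at most $\Pi e^{-\Se/2}$. Elsewhere $|D_J|\le\Pi$, by
Eqs.~(\ref{pattern}) and (\ref{Mb}). The integral in (ii) is therefore at most
$\Pi e^{-\Se/4}$, which proves (ii) because $\xi\le\Se^2$. Thus the negative
region of ref.~\cite{bosw} is exponentially deep, but it is so narrow that its
area is exponentially small.

Now let $J=0$, so that $p=E=S^2/(32\pi^2\xi)$. The Kloosterman sums reduce to
the Euler function $\varphi$ and the M\"obius function $\mu$. With
$X_s=\cosh(S/2s)$ and $Y_s=\cosh(\sqrt{1-1/\xi}\;S/2s)$,
\begin{equation}
V_0=\sum_{s\ge1}\frac1s\Bigl[\varphi(s)(X_s-Y_s)^2
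+2\bigl(\varphi(s)-\mu(s)\bigr)(X_sY_s-1)\Bigr].
\end{equation}
Every term is a power series in $E$ with nonnegative coefficients and no
constant term. Hence $b_0=2V_0/E$ is increasing, and $b_0\ge\rho_0$. The $s=2$
term equals $\frac12(X_2+Y_2)^2-2\ge\frac12\sinh^2(S/4)$. Together with
Eqs.~(\ref{tails}) and (\ref{U}), this gives
\begin{equation}
\xi e^{S/2}/\Pi\le b_0\le C\xi e^S,\qquad|M_0'-b_0|\le Ce^{S/3}.\label{scalar}
\end{equation}
So $|M_0'/b_0-1|\le\Pi e^{-S/6}/\xi\le\frac12$, and $M_0$ increases from
$-\nu$. Since $dE=S\,dS/(16\pi^2\xi)$, the function $M_0+\nu$ lies between two
$\xi$-independent continuous functions of $S$ that increase from $0$ to
$\infty$. Choose a constant $S_*\ge1$ beyond which $M_0\ge1$, and set
$E_0^*=S_*^2/(32\pi^2\xi)$. Below $E_0^*$ we have $|D_0|\le C$. Properties
(i)--(iii) follow.

By (i), $N_J$ is the counting function of a sequence of simple levels with
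$E>|J|$. It remains to show that the rounding error has little effect on slowly
varying functions. Call $g\in C^1(|J|,\infty)$ a \emph{test function} if
$|g|\le1$ and $|g'|\le1/(E-|J|)$. We claim that, for $E_J^*\le E_1<E_2$,
\begin{equation}
\Bigl|\int_{E_1}^{E_2}D_J\,g\,dE\Bigr|\le\frac C\xi\,e^{-S(J,E_1)/10}.
\label{osc}
\end{equation}
Drop the index $J$. Using $\omega(M)M'=\Omega(M)'$ and integrating by parts,
\begin{equation}
\int Dg\,dE=\int\omega(M)\,g\Bigl(1-\frac{M'}b\Bigr)dE
-\int\Omega(M)\frac{g'}b\,dE+\Bigl[\frac{\Omega(M)g}b\Bigr]
-\int\Omega(M)\,g\;d\frac1b.\label{parts}
\end{equation}
Both $\omega(M)$ and $\Omega(M)$ are bounded by $\Pi$. By Eq.~(\ref{bulk}) the
first two integrands are at most $\Pi e^{-S/6}$, and changing variable to $S$
with Eq.~(\ref{Sfacts}) supplies the factor $1/\xi$. The boundary terms are at
most $\Pi e^{-S/2}/\xi$. For the last term, divide the range into unit
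intervals of $S$. Since $b$ is increasing, the variation of $1/b$ on each
interval is at most its initial value, which is at most $\Pi e^{-S/2}/\xi$.
Summing over the intervals completes the proof of Eq.~(\ref{osc}).

The improper integrals $\int_{|J|}^\infty D_Jg\,dE$ therefore converge. Adding
(ii) and using $\sum_Je^{-\Se/10}\le C$, we arrive at the central estimate
\begin{equation}
\sum_J\ \sup_g\Bigl|\int_{|J|}^\infty D_J\,g\,dE\Bigr|\le\frac C\xi.\label{key}
\end{equation}
Let $\epsilon(\Lambda)$ be the supremum over $u$ of the same sum with the
integrals restricted to $E>\Lambda$. By Eq.~(\ref{osc}), property (ii) and
dominated convergence in $J$, $\epsilon(\Lambda)\to0$ as $\Lambda\to\infty$.

\section{Modular Invariance on the Boundary}

Rounding destroys modular invariance, and we now choose $u$ so as to restore
it. The function $e^{-2\pi yE'}$ is a test function of $E'$. So is
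$\partial_{E'}K/(16\pi^2E)$, by Eq.~(\ref{Kb}). The definitions (\ref{fD})
therefore make sense for the rounding error, and Eq.~(\ref{key}) gives
\begin{equation}
|f_D|\le Cy^{3/2}/\xi,\qquad|(\cR D)_J(E)|\le CE/\xi.\label{resp}
\end{equation}
Truncating $D$ at energy $\Lambda$ changes these two functions by at most
$Cy^{3/2}\epsilon(\Lambda)$ and $CE\epsilon(\Lambda)$. Both $\cP[y^{3/2}]$ and
$\sum_J\int Ee^{-2\pi yE}dE/p$ are finite. Letting $\Lambda\to\infty$, we
conclude that Eq.~(\ref{poinc}) holds for the untruncated $D$.

Following the strategy of ref.~\cite{hx}, define a map $T$ on $\cU$ by
\begin{equation}
(Tu)_J(E)=\int_{|J|}^E\frac{2\,dE}p\,(\cR D)_J,
\end{equation}
where $D$ depends on $u$ through Eq.~(\ref{round}). By Eq.~(\ref{resp}),
$|(Tu)_J'|\le CE/(\xi p)$, so $T$ maps $\cU$ into itself for large $\xi$.

Give $\cU$ the topology of locally uniform convergence at each spin. By the
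Arzel\`a-Ascoli theorem it is a compact convex subset of a Fr\'echet space.
To see that $T$ is continuous, let $u^{(i)}\to u$. Then
$D_J^{(i)}(E)\to D_J(E)$ unless $M_J(E)$ is one of the $z_{J,n}$, and by (i)
this excludes only countably many energies. The $D_J^{(i)}$ are locally
uniformly bounded, and the energies above $\Lambda$ contribute at most
$CE\epsilon(\Lambda)$ to $\cR D^{(i)}$. Hence $\cR D^{(i)}\to\cR D$ pointwise.
Dominated convergence, with the bound (\ref{resp}), gives $Tu^{(i)}\to Tu$.

The Schauder-Tychonoff theorem states that a continuous map of a nonempty
compact convex subset of a Hausdorff locally convex space into itself has a
fixed point. Let $u=Tu$, and insert $N_J=\Ng_J+D_J+u_J$ in Eq.~(\ref{Zp}).
All sums converge, because $N_J\le\Pi e^S$. The contributions of $D$ and $u$
are precisely the two terms on the right of Eq.~(\ref{poinc}). Therefore
\begin{equation}
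Z_p=Z_{\rm grav}+\cP[f_D],\qquad|u_J(E)|\le Cp/\xi.\label{fixed}
\end{equation}
The right side of the first equation is modular invariant, so the rounded
spectrum is pure.

\section{A Gap above the Threshold}

The same argument allows us to remove all primaries up to an energy
$B\in\mathbb Z+\frac12$, where $0<B\le\xi/200$. Set
\[
S_B=S(0,B)=4\pi\sqrt{2\xi B},\qquad m=\lceil4S_B/5\rceil .
\]
Let $\Pi_B$ denote a factor $C(1+S_B)^C$, with $C$ independent of $B$. It
absorbs powers of $\xi$, $B$ and $m$. By convexity,
$\partial_ES=\pi\sqrt\xi\,(t^{-1/2}+\bar t^{-1/2})$ is smallest at $J=0$. Hence
\begin{equation}
S(J,E)-S(J,B)\ge\bigl(\sqrt{E/B}-1\bigr)S_B\qquad(|J|<B\le E).\label{growth}
\end{equation}

For $|J|>B$ set $H_J=0$. For $|J|<B$ define $H_J$ by
\begin{equation}
dH_J=-\mathbf 1_{E\le B}\,dM_J+\mathbf 1_{4B\le E\le16B}\,Q_J(E)\,dE,
\end{equation}
where $Q_J$ is the polynomial of degree less than $m$ for which $dH_J$
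annihilates all polynomials of degree less than $m$. In terms of the Legendre
polynomials $P_n$ and the variable $\zeta=(E-10B)/6B$,
\[
Q_J(E)=\sum_{n<m}\frac{2n+1}{12B}\,P_n(\zeta)\int_{E'\le B}P_n(\zeta')\,dM_J(E').
\]
Then $H_J=-M_J$ up to $B$, $H_J$ is constant on $[B,4B]$, and $H_J=0$ beyond
$16B$. On $[0,B]$ we have $|\zeta'|\le5/3$, and so $|P_n(\zeta')|\le3^n$. With
Eq.~(\ref{Mb}) this gives, on $[4B,16B]$,
\begin{equation}
|Q_J|\le\Pi_B\,3^me^{S(J,B)},\qquad|Q_J|/b_J\le\Pi_B\,e^{-0.12S_B}.\label{Qb}
\end{equation}
The second bound uses $\frac45\log3<0.88$, $b_J\ge\rho_J$, and
Eqs.~(\ref{rholow}) and (\ref{growth}). The same estimates show that
\begin{equation}
|H_J(E)|\le\Pi_B\,e^{S-\theta S_B},\qquad
\theta=\min\bigl(\sqrt{E/B}-1,\;0.12\bigr)\qquad(B\le E\le16B).\label{Hb}
\end{equation}

We now round $\widetilde M_J=M_J+H_J$ in place of $M_J$:
\begin{equation}
N_J=n_J(\widetilde M_J),\qquad D_J=N_J-M_J=\omega_J(\widetilde M_J)+H_J.
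\end{equation}
For $|J|<B$ we have $B>E_J^*$. By Eqs.~(\ref{bulk}) and (\ref{Qb}),
$\widetilde M_J$ vanishes up to $B$ and is strictly increasing afterwards.
Thus $N_J$ is again a counting function, and no level has $E\le B$.

Equation (\ref{parts}) applies to $\omega_J(\widetilde M_J)$ on $E\ge B$. The
only new term comes from $Q_J/b_J$ on $[4B,16B]$. Summed over the $2B$ spins
concerned, it is at most $\Pi_Be^{-0.12S_B}\le C/\xi$. This part of $D$
therefore still satisfies Eqs.~(\ref{key}) and (\ref{resp}), with uniformly
small tails.

The other part is $\cR H=\sum_{J'}\int K\,dH_{J'}$. We may subtract from $K$
the polynomial in $E'$ that interpolates it at the $m$ Chebyshev nodes of
$[|J'|,16B]$. The interpolation error is at most
$2(4B)^m\sup|\partial_{E'}^mK|/m!$. By Eq.~(\ref{Kb}) this is at most
\[
4\Bigl(\frac{18B}\xi\Bigr)^m\frac{(S/3)^{2m}}{(2m)!}
\le C\xi\Bigl(\frac{18B}\xi\Bigr)^mE\,e^{S/3}.
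\]
The total variation of $H$, summed over spins, is at most $\Pi_B3^me^{S_B}$.
Since $54B/\xi\le0.27$ and $\frac45\log0.27<-1.04$, we obtain, for all $J$
and $E$,
\begin{equation}
|(\cR H)_J(E)|\le\Pi_B\,e^{S_B}(0.27)^m\,Ee^{S/3}
\le\Pi_B\,e^{-0.04S_B}\,Ee^{S/3}.
\end{equation}
The prefactor tends to zero uniformly in $B$, because $S_B\ge4\pi\sqrt\xi$.

Hence $T$, defined with the new $D$, again maps $\cU$ into itself. Integration
by parts shows that the moments of $dM_J$, and with them $H_J$, depend
continuously on $u$. The proof of continuity is otherwise unchanged. A fixed
point gives $Z_p=Z_{\rm grav}+\cP[f_D]$ as before, and so a pure spectrum whose
lightest nonvacuum primary has dimension $\Delta_1>2\xi+B$. For the largest
allowed $B$,
\begin{equation}
\Delta_1>\frac{401}{400}\,\frac{c-1}{12}-1.
\end{equation}

\section{Entropy of the BTZ Black Hole}

Take the spectrum of Sec.~V with $z_{J,n}=n-\frac12$. Then
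$|N_J-[M_J]_+|\le\frac12$ and $|[M_J]_+-[\Ng_J]_+|\le|u_J|$. Equation
(\ref{fixed}) proves statement (A). In terms of the horizon radii it reads
\begin{equation}
\Bigl|N_J-[\Ng_J]_+\Bigr|\le\frac12+C\,\frac{r_+^2-r_-^2}{l^2}.
\end{equation}
The right side does not contain the Newton constant. By Eqs.~(\ref{resp}) and
(\ref{fixed}) the partition functions are close as well: at fixed $\tau$,
$Z_p-Z_{\rm grav}=O(1/c)$.

Equations (\ref{rholow}) and (\ref{Mb}) now give
\begin{equation}
N_J(E)=\Nb_J(E)\bigl(1+O(\Pi e^{-S/2})\bigr)\qquad(E\ge|J|+1).\label{rel}
\end{equation}
Let $c\to\infty$ with $r_+/l>r_-/l\ge0$ fixed. The integral defining $\Nb_J$ is
dominated by its upper end, so $\Nb_J=(\rho_J/\partial_ES)(1+O(1/c))$. Moreover
$\Phi(t)=\frac12e^A(1-e^{-2\pi\sqrt{t/\xi}})(1+O(1/c))$. We obtain
\begin{equation}
\log N_J(E)=\frac{2\pi r_+}{4G}-\log\frac{2\pi r_+}{4G}
+\sum_\pm\log\Bigl(1-e^{-2\pi(r_+\pm r_-)/l}\Bigr)+O(1/c).\label{entropy}
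\end{equation}
The first term is the entropy of refs.~\cite{str97,lee}. Here it counts actual
levels, and $r_+/l$ may be arbitrarily small. Since $N_J=M_J+O(1)$ and
$M_J'/\rho_J\to1$, a window of width $\Delta E\to0$ contains
$\rho_J\,\Delta E\,(1+o(1))$ levels whenever $\rho_J\,\Delta E\to\infty$. The
BTZ density is thus correct on every scale larger than the level spacing.

For the spectra of Sec.~VI, $N_J=M_J+H_J+O(\Pi)$ when $E\ge\max(B,|J|+1)$. By
Eq.~(\ref{Hb}), the relative error in Eq.~(\ref{rel}) acquires one more term,
$O(\Pi_Be^{-\theta S_B})$, which is present only for $E\le16B$. Since
$S\ge S_B/\sqrt2$ for $E\ge B$, this proves statement (C). In particular
Eq.~(\ref{entropy}) holds for these spectra whenever $E\ge(1+\delta)B$.

Descendants and the sum over spins are easily included. At fixed $E/c>0$ there
are $O(c)$ spins, each module has $e^{O(\sqrt c)}$ states below $E$, and
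$S(J,E')\le S(0,E)$ for $E'\le E$. For the spectrum in (A), the total number
of states below $E$ therefore differs from its BTZ value by at most
$e^{S(0,E)/2+O(\sqrt c)}$. For (C) there is a further error of at most
$e^{O(\sqrt c)}\max(e^{S_B},e^{S(0,E)-0.12S_B})$. Take $B$ proportional to $c$
and $E\ge(1+\delta)B$ in the second case. Both errors are then exponentially
small in $c$ relative to $e^{S(0,E)}$, and they remain so after integration
against a fixed smooth kernel. This gives the all-order agreement of
ref.~\cite{clm} for our spectra, now also just above a macroscopic gap.

We turn to statement (B). By Eq.~(\ref{scalar}), $\Ng_0$ passes continuously
through $\frac12$ at an energy $E=O(1/c)$. There the left side of
Eq.~(\ref{main}) is at least $\frac12$ for any integer $N_0$, while the last
term is $O(1/c^2)$. So the $\frac12$ cannot be lowered.

For the second term we apply Cardy's argument to the difference of the two
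partition functions. For any pure spectrum, modular invariance of
$Z_p-Z_{\rm grav}$ at $\tau=iy$ says that
\begin{equation}
F(y)=\frac1yF\Bigl(\frac1y\Bigr),\qquad
F(y)=2\pi y\sum_J\int(N_J-\Ng_J)\,e^{-2\pi yE}\,dE.\label{sumrule}
\end{equation}
Suppose that $|N_J-[\Ng_J]_+|\le\frac12+\varepsilon p/\xi$ everywhere, with
$\varepsilon\le1$, and put $y=Y\xi$ with $Y$ fixed. Properties (ii) and (iii)
at $u=0$ give $\sum_J\int[-\Ng_J]_+\,dE\le C/\xi$. At most $2E+1$ spins occur
at energy $E$. Hence
\[
\frac1yF\Bigl(\frac1y\Bigr)\le\frac{2\pi}{y^2}\int_0^\infty(2E+1)
\Bigl(\frac12+\frac{\varepsilon E}\xi\Bigr)e^{-2\pi E/y}dE+o(1)
=\frac1{2\pi}+\frac{\varepsilon Y}{\pi^2}+o(1).
\]
On the other hand $\nu\ge2$, so by Eq.~(\ref{scalar}) there is a constant
$a_0>0$ such that $\Ng_0\le-1$ for $E\le a_0/\xi$. On this interval
$N_0-\Ng_0\ge1$. Everywhere else
$N_J-\Ng_J\ge-\frac12-\varepsilon E/\xi$. It follows that
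\[
F(y)\ge1-\tfrac32e^{-2\pi a_0Y}-o(1).
\]
Choose $Y$ so that $e^{-2\pi a_0Y}=\frac16$. Equation (\ref{sumrule}) then
forces $\varepsilon>\pi^2/(2Y)$ for large $c$, which proves (B). Removing the
negative states at the scalar threshold thus has an unavoidable effect, of
order one, on the count of heavy black holes.

Finally, the freedom in the sequences $z_{J,n}$ lets us prescribe the local
level statistics. Divide the positive $z$ axis into consecutive blocks, giving
the block that starts at $z$ the length $2\ell$, with
$\ell=\lceil\log(2+z)\rceil$. Put any $\ell$ distinct points in the interior of
its first half, and their mirror images in the second half. Then $\omega_J$ and
$\Omega_J$ vanish at the ends of each block, and inside it they are bounded by
$\ell$ and $\ell^2$. Equation (\ref{pattern}) therefore holds with an absolute
constant $L$. The points may be chosen independently for each block and spin,
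for example as uniform random points or as rescaled eigenphases of a circular
random matrix ensemble. The levels, unfolded by $M_J$ (by $\widetilde M_J$ if
there is a gap), are exactly the chosen points. The price is that the
$\frac12$ in Eq.~(\ref{main}) becomes $C(1+S)^2$. Equally spaced, Poisson and
random matrix local statistics are thus all compatible with exact modular
invariance and with the entropy (\ref{entropy}).

\section{Conclusions}

The derivation of the BTZ entropy from Cardy's formula assumes that a suitable
spectrum exists, and it gives the leading behavior at high energy. We have
shown that a pure spectrum can reproduce the whole sum over geometries, at
every spin and down to extremality, wherever that sum gives a positive count.
For black holes of fixed size in AdS units the error is a bounded number of
states, and integrality forbids a smaller order of error. We have also shown
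that a gap exceeding $c/12$ by a fixed fraction is compatible with the area law
at every macroscopic distance above the gap.

These results have definite limits. They concern genus one. We have not
constructed operator product coefficients, nor derived the spectra from a
boundary action such as that of ref.~\cite{lee}. They are also existence
statements: not every pure spectrum obeys Eq.~(\ref{main}), since one may add
to $Z_p$ any number of copies of the corresponding function for a compact
boson. We have not computed $C$ or the smallest admissible $c$. We do not claim
that the ratio $401/400$ is optimal, or that the linear growth of the error is
optimal for $p\gg c$. Lastly, our gapped spectra are rigid about a mean
counting function that depends on $B$, and we do not claim that they meet the
hypotheses under which ref.~\cite{perl} bounds the gap.

Modular invariance on the torus and the black hole entropy, even at this
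accuracy, leave the local level statistics undetermined. If the dual of pure
gravity has to be chaotic, the reason must lie in further conditions, such as
crossing symmetry or consistency at higher genus.

\end{document}
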